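\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\na}{\nabla}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Sharp curvature estimates for 4D expanding Ricci solitons]
{A short proof of sharp curvature estimates for four-dimensional gradient expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the curvature estimates of Cao and Liu for $4$-dimensional complete gradient expanding Ricci solitons with nonnegative Ricci curvature. It consists of two applications of one elementary maximum principle and needs no preliminary bound on the curvature tensor. It also gives more: a non-flat soliton of this kind satisfies $|Rm|\le CR$ and $|\na Rm|\le CR\sqrt{1+\ln(R_0/R)}$, where $R_0=\max R$, with no assumption on the decay of the scalar curvature $R$. Both estimates are sharp.
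\end{abstract}

\maketitle

\section{Introduction}

A {\it gradient expanding Ricci soliton} is a connected Riemannian manifold $(M^n,g)$ together with a smooth {\it potential function} $f$ such that, after a rescaling of the metric,
\begin{equation}\label{sol}
Rc+\na^2f=-\frac12\,g .
\end{equation}
Such solitons generate self-similar solutions of the Ricci flow, and they serve as models for its long-time behavior and for flows coming out of cones. A basic problem in their study is to decide how much of the curvature tensor $Rm$ is controlled by the scalar curvature $R$.

In dimension four, the first result of this type concerned shrinking solitons: Munteanu and Wang \cite{MW} showed that $|Rm|\le CR$ as soon as $R$ is bounded. Their method was carried over to steady solitons by Cao-Cui \cite{CaoCui} and Chan \cite{Chan1}. For expanding solitons, Chan \cite{Chan2} proved that $Rm$ is bounded when $R$ is bounded and $f\to-\infty$ at infinity. We refer to \cite{Cao} for a survey, and to \cite{CH} for recent work on expanders with quadratic Ricci curvature decay. The subject of this paper is the following theorem.

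\begin{theorem}[Cao-Liu {\cite[Theorem 1.1]{CL}}]\label{thmCL}
On a complete noncompact gradient expanding Ricci soliton $(M^4,g,f)$ with $Rc\ge0$, there is a constant $C>0$ such that
\[
|Rm|\le\frac{C}{1-a}R^a\quad\mbox{and}\quad|\na Rm|\le\frac{C}{(1-a)^2}R^a\qquad\mbox{for all } a\in[0,1).
\]
If $R$ decays at most polynomially, then also $|Rm|\le CR$.
\end{theorem}

The proof in \cite{CL} first shows that $Rm$ is bounded. It then runs two further maximum principle arguments for the operators $\Delta_{f-2a\ln R}$, and treats the case of polynomial decay by a separate argument. We shall see that it is easier to go to the endpoint $a=1$ at once.

\begin{theorem}\label{main}
Let $(M^4,g,f)$ be a complete non-flat gradient expanding Ricci soliton with $Rc\ge0$. Then $R$ is positive and attains a maximum $R_0$, and there is a constant $C>0$ such that
\begin{equation}\label{est}
|Rm|\le CR\quad\mbox{and}\quad|\na Rm|\le CR\sqrt{1+\ln\frac{R_0}{R}}\qquad\mbox{on } M.
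\end{equation}
\end{theorem}

Theorem \ref{main} implies Theorem \ref{thmCL}, with the factors $(1-a)^{-1}$ and $(1-a)^{-2}$ improved to $1$ and $(1-a)^{-1/2}$, and with the decay hypothesis removed. It also makes it evident that $\limsup r^2R<\infty$ implies $\limsup r^2|Rm|<\infty$, where $r$ is the distance to a fixed point; this is \cite[Theorem 1.2]{CL}.

The proof amounts to checking that, for suitable constants $K$, $N$ and every $s\ge1$, each of the functions
\[
|Rm|+\frac{|Rc|^2}{R}-KR,\qquad s|\na Rm|+\frac{|Rm|^2}{R}-NR\Big(s^2+\ln\frac{R_0}{R}\Big)
\]
satisfies an inequality $\Delta_fu\ge\delta u^2$ wherever it is positive. Such a function cannot be positive anywhere.

\begin{remark}
Most of the ingredients have been used before. Lemma \ref{lemMW}, and the device of adding the square of one curvature quantity to the norm of the next, are due to Munteanu-Wang \cite{MW}. Quotients by powers of $R$ go back to Hamilton \cite{Ha82}, and appear in this context in \cite{MW,CaoCui,CL}. Subtracting a large multiple of $R$ is a step in Chan's work \cite{Chan1} on steady solitons. The bound $|\na\ln R|\le2|\na f|$ is used in \cite{CL} to handle cut-off terms. The logarithmic barrier is borrowed from Hamilton's gradient estimate for the heat equation \cite{Ha93}.

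The saving comes from the following observation. In \cite{CL}, the Laplacian of $R^{-2a}|Rc|^2$ supplies a good term proportional to $(1-a)|\na Rc|^2$, which disappears at $a=1$. We keep $|\na Rc|^2$ instead, at the price of an error $8|\na f|^2R^2$. By Lemma \ref{lemMW}, where $|Rm|/R$ is large, $|\na Rc|^2$ dominates a fixed multiple of $|\na f|^2|Rm|^2$. It therefore absorbs both this error and, far out, the quadratic reaction term in the equation for $Rm$.
\end{remark}

Section 2 contains the soliton identities and three short lemmas. Theorems \ref{main} and \ref{thmCL} are proved in Section 3. In Section 4 we allow the Ricci curvature to be negative on a compact set, and we show that \eqref{est} is sharp. Apart from the standard identities in Lemma \ref{lemid}, no result about solitons is used without proof in Sections 2 and 3.

\section{Preliminaries}

From now on $(M^4,g,f)$ is a complete solution of \eqref{sol}, and $\Delta_f=\Delta-\na_{\na f}$ acts on functions and tensors. We write $S\ast T$ for a universal linear combination of contractions of $S\otimes T$.

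\begin{lemma}[Hamilton \cite{Ha82,Ha95}]\label{lemid}
After adding a constant to $f$, we have
\begin{gather}
R+\Delta f=-2,\qquad R+|\na f|^2=-f,\qquad \na R=2Rc(\na f),\label{id1}\\
R_{ijkl}\na_lf=\na_jR_{ik}-\na_iR_{jk},\label{id2}\\
\Delta_fR=-R-2|Rc|^2,\qquad \Delta_fRc=-Rc+Rm\ast Rc,\label{id3}\\
\Delta_fRm=-Rm+Rm\ast Rm,\qquad \Delta_f\na Rm=-\tfrac32\na Rm+Rm\ast\na Rm.\label{id4}
\end{gather}
\end{lemma}

Here \eqref{id1} and \eqref{id2} come from tracing and differentiating \eqref{sol}, while \eqref{id3} and \eqref{id4} are the evolution equations of the curvature under the Ricci flow, written for a self-similar solution. Of the last four equations we need only two consequences: $\Delta_fR\le0$ when $R\ge0$, and
\begin{equation}\label{lap}
|\Delta_fT|\le c\,(1+|Rm|)\,|T|\qquad\mbox{for } T=Rc,\ Rm,\ \na Rm,
\end{equation}
where $c>0$ is a universal constant. We also recall that, by Kato's inequality, any tensor $T$ satisfies
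\begin{equation}\label{kato}
\Delta_f|T|\ge-|\Delta_fT|\qquad\mbox{where } T\ne0 .
\end{equation}

The dimension enters in an essential way only through the next lemma.

\begin{lemma}[Munteanu-Wang \cite{MW}]\label{lemMW}
There is a universal constant $A\ge1$ such that
\[
|\na f|\,|Rm|\le A\big(|\na f|\,|Rc|+|\na Rc|\big).
\]
\end{lemma}

\begin{proof}
Let $S$ be an algebraic curvature tensor on $\RR^4$. If $S(\cdot,\cdot,\cdot,e_4)=0$, then $S$ is a curvature tensor on $\RR^3$, and so is determined by its Ricci contraction $Rc(S)$. Hence the linear map $S\mapsto\big(Rc(S),S(\cdot,\cdot,\cdot,e_4)\big)$ is injective, and $|S|$ is at most a universal multiple of $|Rc(S)|+|S(\cdot,\cdot,\cdot,e_4)|$. At a point where $\na f\neq0$, take $e_4=\na f/|\na f|$ and use \eqref{id2}. At other points there is nothing to prove.
\end{proof}

The following facts are well known (see \cite[Section 2]{CL} for references), and we include a quick proof. Set
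\[
F=2-f,\qquad\mbox{so that}\qquad F=2+R+|\na F|^2 .
\]

\begin{lemma}\label{lembasic}
Suppose $Rc\ge0$. Then $R$ attains a maximum $R_0$, and both $F$ and $|\na f|$ tend to $\infty$ at infinity. Moreover, $R>0$ unless $g$ is flat.
\end{lemma}

\begin{proof}
Since $\na^2F\ge\frac12g$, the function $F$ tends to $\infty$ at infinity and has exactly one critical point $x_0$. If $x$ is at distance $r$ from $x_0$, then Taylor's formula along a minimal geodesic from $x$ to $x_0$ gives
\[
2+R(x_0)=F(x_0)\ge F(x)-r|\na F|(x)+\frac{r^2}4\ge F(x)-|\na F|^2(x)=2+R(x).
\]
Thus $R\le R(x_0)=:R_0$, and $|\na f|^2\ge F-2-R_0\to\infty$.

As $R\ge0$ and $\Delta_fR\le0$, the strong maximum principle gives $R>0$ or $R\equiv0$. In the second case $Rc\equiv0$, so $Rm=0$ on $M\setminus\{x_0\}$ by Lemma \ref{lemMW}, and $g$ is flat.
\end{proof}

Finally, here is the maximum principle, proved by the usual cut-off argument.

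\begin{lemma}\label{lemmax}
Suppose $R\ge0$ and $F\to\infty$ at infinity. Let $u$ be a continuous function on $M$ which is smooth on $\{u>0\}$ and satisfies $\Delta_fu\ge\delta u^2$ there, for some constant $\delta>0$. Then $u\le0$ on $M$.
\end{lemma}

\begin{proof}
By \eqref{id1}, we have $\Delta_fF=F\ge2$ and $|\na F|^2\le F$. So, for $\varepsilon>0$, the function $\varphi=1-\varepsilon\ln F$ satisfies
\[
\varphi\le1,\qquad|\na\varphi|\le\varepsilon,\qquad\Delta_f\varphi\ge-\varepsilon,
\]
and the set $\{\varphi\ge0\}$ is compact. Suppose $u(p)>0$, and take $\varepsilon$ so small that $\varphi(p)>0$. The maximum of $\varphi^2u$ over $\{\varphi\ge0\}$ is attained at a point $q$ where $\varphi>0$ and $u>0$. At $q$ we have $\varphi\na u=-2u\na\varphi$, hence
\[
0\ge\Delta_f(\varphi^2u)=\varphi^2\Delta_fu+2u\varphi\Delta_f\varphi-6u|\na\varphi|^2\ge u\,\big(\delta\varphi^2u-2\varepsilon-6\varepsilon^2\big).
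\]
Therefore $\delta(\varphi^2u)(p)\le\delta(\varphi^2u)(q)\le2\varepsilon+6\varepsilon^2$. Letting $\varepsilon\to0$ gives $u(p)\le0$, a contradiction.
\end{proof}

\section{The proof of the main results}

In Lemma \ref{lemquot} and the two propositions that follow it, the soliton is non-flat and $Rc\ge0$. Thus
\[
0<R\le R_0,\qquad|Rc|\le R,\qquad\Delta_fR\le0,
\]
and Lemma \ref{lemmax} is available. Both estimates rest on one computation.

\begin{lemma}\label{lemquot}
Every smooth tensor field $T$ satisfies
\[
R\,\Delta_f\frac{|T|^2}{R}\ge|\na T|^2-2|T|^2|\na\ln R|^2-2|T|\,|\Delta_fT| .
\]
\end{lemma}

\begin{proof}
The product rule gives
\[
R\,\Delta_f\frac{|T|^2}{R}=2\,|\na T-\na\ln R\otimes T|^2+2\langle T,\Delta_fT\rangle-\frac{|T|^2}{R}\Delta_fR .
\]
Now use $\Delta_fR\le0$ and the inequality $2|X-Y|^2\ge|X|^2-2|Y|^2$.
\end{proof}

We first estimate the curvature tensor.

\begin{proposition}\label{prop1}
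There is a constant $K>0$ such that $|Rm|\le KR$ on $M$.
\end{proposition}

\begin{proof}
Let $C_1=3c(1+R_0)$. By Lemma \ref{lembasic}, the set
\[
D=\big\{|\na f|^2\le8A^2(C_1+1)\big\}
\]
is compact. Define
\[
K=8A+1+\max_D\Big(\frac{|Rm|}{R}+\frac{|Rc|^2}{R^2}\Big),\qquad u=|Rm|+\frac{|Rc|^2}{R}-KR .
\]
Then $u<0$ on $D$. We work on the set $\{u>0\}\subset M\setminus D$. Since $|Rc|\le R$, on this set
\begin{equation}\label{big}
|Rm|>8AR\qquad\mbox{and}\qquad u\le|Rm|.
\end{equation}
In particular $Rm\ne0$, so $u$ is smooth there.

By \eqref{id1}, $|\na\ln R|\le2|\na f|$. Apply \eqref{kato} to $Rm$ and Lemma \ref{lemquot} to $Rc$. Using \eqref{lap} and $\Delta_fR\le0$, we obtain
\begin{align*}
R\,\Delta_fu&\ge|\na Rc|^2-8|\na f|^2R^2-c\,R\,(1+|Rm|)\,(|Rm|+2R)\\
&\ge|\na Rc|^2-8|\na f|^2R^2-C_1|Rm|^2 ,
\end{align*}
where the second line uses $R\le|Rm|$ and $R\le R_0$. On the other hand, Lemma \ref{lemMW} and \eqref{big} give
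\[
|\na Rc|\ge|\na f|\Big(\frac{|Rm|}{A}-R\Big)\ge\frac{|\na f|\,|Rm|}{2A}
\qquad\mbox{and}\qquad 8R^2\le\frac{|Rm|^2}{8A^2}.
\]
Since we are outside $D$, it follows that
\[
R\,\Delta_fu\ge\Big(\frac{|\na f|^2}{8A^2}-C_1\Big)|Rm|^2\ge|Rm|^2\ge u^2 .
\]
Thus $\Delta_fu\ge u^2/R_0$ on $\{u>0\}$, and $u\le0$ by Lemma \ref{lemmax}.
\end{proof}

The same argument, one derivative higher, estimates $\na Rm$.

\begin{proposition}\label{prop2}
There is a constant $N>0$ such that
\[
|\na Rm|\le2NR\sqrt{1+\ln(R_0/R)}\qquad\mbox{on } M.
\]
\end{proposition}

\begin{proof}
Let $C_2=c(1+KR_0)$. By \eqref{lap} and Proposition \ref{prop1}, $|\Delta_fT|\le C_2|T|$ for $T=Rm$ and $T=\na Rm$. Put $N=\max\{2K^2,12C_2\}$, fix a constant $s\ge1$, and define
\[
v=s|\na Rm|+\frac{|Rm|^2}{R}-N\psi(R),\qquad\psi(t)=t\Big(s^2+\ln\frac{R_0}{t}\Big).
\]
On $(0,R_0]$ we have $\psi'\ge0$ and $\psi''=-1/t$. Hence $R\,\Delta_f\psi(R)\le-|\na R|^2$.

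Since $|Rm|^2/R\le K^2R\le\frac N2s^2R$ and $\psi(R)\ge s^2R$, we have $v\le s|\na Rm|-\frac N2s^2R$. So, on the set $\{v>0\}$,
\begin{equation}\label{big2}
R\le sR<\frac2N|\na Rm|\qquad\mbox{and}\qquad v\le s|\na Rm| .
\end{equation}
In particular $\na Rm\neq0$, so $v$ is smooth there. Apply \eqref{kato} to $\na Rm$ and Lemma \ref{lemquot} to $Rm$. Using $2K^2\le N$, then \eqref{big2}, and then $12C_2\le N$, we get on $\{v>0\}$
\begin{align*}
R\,\Delta_fv&\ge|\na Rm|^2+(N-2K^2)|\na R|^2-C_2\,sR\,|\na Rm|-2C_2K^2R^2\\
&\ge|\na Rm|^2-C_2\,sR\,|\na Rm|-C_2NR^2\\
&\ge\Big(1-\frac{6C_2}{N}\Big)|\na Rm|^2\ \ge\ \frac{v^2}{2s^2}.
\end{align*}
Lemma \ref{lemmax}, with $\delta=1/(2s^2R_0)$, shows that $v\le0$. Therefore
\[
|\na Rm|\le NR\Big(s+\frac1s\ln\frac{R_0}{R}\Big)\qquad\mbox{on } M,\ \mbox{for every } s\ge1 .
\]
As $N$ does not depend on $s$, at a given point $x$ we may take $s^2=1+\ln(R_0/R(x))$. This gives the stated bound.
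\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{thmCL}]
Theorem \ref{main} is the combination of Lemma \ref{lembasic} with Propositions \ref{prop1} and \ref{prop2}.

Theorem \ref{thmCL} is trivial for a flat metric, so assume that \eqref{est} holds. Its first inequality is the last assertion of Theorem \ref{thmCL}. For $a\in[0,1)$, put $b=1-a\in(0,1]$ and $t=R_0/R\ge1$. Then
\[
R\le Rt^b=R_0^bR^a\le(1+R_0)R^a,\qquad 1+\ln t\le1+\frac{t^b-1}{b}\le\frac{t^{2b}}{b}.
\]
Hence \eqref{est} yields
\begin{equation}\label{power}
|Rm|\le C(1+R_0)R^a\qquad\mbox{and}\qquad|\na Rm|\le\frac{C(1+R_0)}{\sqrt{1-a}}\,R^a ,
\end{equation}
which imply the remaining assertions.
\end{proof}

\section{Further remarks}

\subsection{Nonnegative Ricci curvature outside a compact set}
Cao and Liu also prove a version of Theorem \ref{thmCL} under a weaker hypothesis \cite[Theorem 5.1]{CL}. Our argument covers it as well.

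\begin{theorem}
Let $(M^4,g,f)$ be a complete noncompact gradient expanding Ricci soliton with $R>0$, and with $Rc\ge0$ outside a compact set $E$. Then $R$ attains a maximum $R_0$, and \eqref{est} and \eqref{power} hold on $M$.
\end{theorem}

\begin{proof}
We first recover the conclusions of Lemma \ref{lembasic}. Choose a ball $B(p,\rho)$ containing $E$. Along any unit speed minimal geodesic $\gamma$ from $p$ we have $(F\circ\gamma)''\ge\frac12$ for $t\ge\rho$, and the values of $F\circ\gamma$ and $(F\circ\gamma)'$ at $t=\rho$ are bounded independently of $\gamma$. Hence $F$ and $|\na f|$ tend to $\infty$ at infinity.

Choose $\tau$ so that $\{F<\tau\}$ contains $E$ and all critical points of $F$. The flow of $\na f=-\na F$ carries any point of $\{F>\tau\}$ to $\{F=\tau\}$ in finite time. Along the way $R$ does not decrease, because $\langle\na R,\na f\rangle=2Rc(\na f,\na f)\ge0$. So $R\le R_0:=\max_{\{F\le\tau\}}R$.

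In Section 3, the inequality $|Rc|\le R$ was used only in Proposition \ref{prop1}, and only outside $D$. After replacing $D$ by $D\cup E$, all the proofs apply unchanged.
\end{proof}

\subsection{Sharpness}
The first estimate in \eqref{est} is optimal up to the constant, since $R$ is a contraction of $Rm$. For the second, let $(\Sigma^2,g_\Sigma,h)$ be one of the classical complete gradient expanding solitons on $\RR^2$ with positive curvature (see, e.g., \cite{BM}), normalized by $R+|\na h|^2=-h$. The product $\Sigma\times\RR^2$, with potential $h(x)-|y|^2/4$, satisfies the hypotheses of Theorem \ref{main}.

On a surface, $\na R=2Rc(\na h)=R\na h$, so $Re^{-h}$ is constant. At the maximum point $x_0$ of $h$ we have $R=R_0=-h$. Hence
\[
\ln\frac{R_0}{R}=-h-R_0=|\na h|^2+R-R_0 ,
\]
and therefore, on the product,
\[
|\na Rm|=|\na R|=R\,|\na h|\ge R\sqrt{\ln(R_0/R)} .
\]
Moreover $\na^2h\le-\frac12g_\Sigma$ gives $R\le R_0e^{-d(x,x_0)^2/4}$, so $R$ takes every value in $(0,R_0]$. The logarithmic factor in \eqref{est} thus cannot be replaced by one of slower growth. Evaluating where $\ln(R_0/R)=1/(1-a)$ shows that the order $(1-a)^{-1/2}$ in \eqref{power} is optimal too.

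\begin{remark}
In this example $R$ decays faster than any polynomial along $\Sigma$, and $|\na\ln R|$ is unbounded. So Questions 1 and 3 of \cite[Section 5.2]{CL}, which ask for a polynomial lower bound on $R$ and for a bound on $|\na\ln R|$, have negative answers as stated. They were raised as possible routes to $|Rm|\le CR$, and Theorem \ref{main} shows that this estimate holds regardless.
\end{remark}

\end{document}
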